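\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hy}{\hat y}
\newcommand{\ep}{\varepsilon}
\newcommand{\cd}[2]{(#1\,\|\,#2)}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title{Exchange pairs and cluster combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cluster algebra, exchange pair, compatibility degree, complement,
sign-coherence, cluster category.}
\subjclass[2020]{Primary: 13F60; Secondary: 16G20}

\begin{abstract}
We show that two cluster variables form an exchange pair if and only if each
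has compatibility degree one with the other. This extends the criterion of
Buan, Marsh, Reineke, Reiten and Todorov for cluster categories, and proves a
conjecture of Fu and Gyoda. The conjecture concerns skew-symmetrisable cluster
algebras; we prove it for all totally sign-skew-symmetric ones, with arbitrary
coefficients. We also determine the clusters at which a given exchange takes
place. The only result used in the proof is the Laurent phenomenon, from which
we first obtain a short proof of sign-coherence.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we determine when two variables of a cluster algebra are
exchanged by a single mutation. Fomin and Zelevinsky~\cite[3.5, 4.4]{fz2}
answered this question in finite type, in terms of their compatibility degree.
Buan, Marsh, Reineke, Reiten and Todorov answered the corresponding question for
the cluster category $\C$ of any finite dimensional hereditary algebra. They
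proved that an almost complete tilting object of $\C$ has exactly two
complements~\cite[5.1]{bmrrt}, and that exceptional indecomposable objects $M$
and $M^*$ occur as such a pair of complements precisely when
$\Ext^1_{\C}(M,M^*)$ is one-dimensional over the residue division rings of both
$\End(M)$ and $\End(M^*)$~\cite[7.5]{bmrrt}. Our aim is to prove this
criterion for every cluster algebra.

The setting is that of the original definition~\cite{fz1}. A square integer
matrix $B$ is \emph{sign-skew-symmetric} if, for all $i$ and $j$, either
$b_{ij}=b_{ji}=0$ or $b_{ij}b_{ji}<0$. It is \emph{totally
sign-skew-symmetric} if every matrix obtained from it by iterated mutation is
sign-skew-symmetric. Skew-symmetrisable matrices have this property, and so do
all acyclic sign-skew-symmetric matrices~\cite{hl}, which need not be
skew-symmetrisable. The role of $\dim\Ext^1$ is played by the
\emph{compatibility degree} of Fu and Gyoda~\cite{fg}. Given cluster variables
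$x$ and $x'$, choose a seed in which $x$ is the $k$th variable. Then
$\cd{x}{x'}$ is the degree in $y_k$ of the $F$-polynomial of $x'$ with respect
to this seed. In finite type this is the compatibility degree of Fomin and
Zelevinsky~\cite{fg}.

Our main result (Theorem~\ref{main}) is that, in any totally
sign-skew-symmetric cluster algebra, with coefficients in any semifield,
$$x \text{ and } x' \text{ form an exchange pair}
\quad\Longleftrightarrow\quad \cd{x}{x'}=1=\cd{x'}{x}.$$
For skew-symmetrisable cluster algebras this is the exchangeability conjecture
of Fu and Gyoda~\cite[Conjecture 4.23]{fg}. They proved the implication from
left to right. They also proved the converse in rank two, for acyclic
skew-symmetric cluster algebras, and for those arising from weighted projective
lines and from marked surfaces. For the last three classes they extended the
criterion of~\cite{bmrrt} to $2$-Calabi--Yau categories. The difficulty in
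general is that the objects produced by the categorical argument need not be
known to be reachable by mutation, and so need not give cluster variables.

We avoid this difficulty by working inside the algebra. We show that the single
condition $\cd{x}{x'}=1$ gives a relation
$$xx'=U+V$$
in which $U$ and $V$ are cluster monomials (here we use, for instance, principal
coefficients). They take the place of the middle terms of the two exchange
triangles. The condition $\cd{x'}{x}=1$ then forces $U$ and $V$ to lie in a
common cluster. Finally, every cluster containing the variables of $U$ and $V$
contains one of $x$ and $x'$, and mutation replaces it by the other. This
outline follows~\cite[Section 7]{bmrrt}. Examples of types $B_2$ and $G_2$ show
that neither one of the two conditions, nor the existence of a relation
$xx'=U+V$, is enough by itself. As an application, we obtain the $\Ext^1$
criterion within the reachable part of the cluster category of any quiver with
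non-degenerate potential.

The argument needs sign-coherence and a form of Bongartz completion.
Sign-coherence was proved by Derksen, Weyman and Zelevinsky~\cite{dwz} in the
skew-symmetric case, using quivers with potentials, and by Gross, Hacking, Keel
and Kontsevich~\cite{ghkk} in the skew-symmetrisable case, using scattering
diagrams. Nakanishi and Zelevinsky~\cite{nz} deduced the tropical dualities
from it. Bongartz completion for skew-symmetrisable cluster algebras goes back
to Cao and Li~\cite{cl}, building on Muller~\cite{mu}; see also~\cite{cgy} and
the freezing operators of Qin~\cite{q2}. For totally sign-skew-symmetric
matrices, sign-coherence, the dualities and the connectedness of the seeds
containing given variables appear in the work of Li and Pan~\cite{lp} and
Pan~\cite{pan} on Newton polytopes; see also Liu~\cite{liu}. We therefore make
no claim of novelty for the statements in Sections~\ref{signs}
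and~\ref{complements}. We prove them here directly from the Laurent phenomenon,
by an induction on the restrictions of $F$-polynomials to the coordinate axes.
This argument appears to be new even for quivers, and it makes the proof of the
main theorem independent of categorification, scattering diagrams and
positivity.

\section{Patterns and pointed elements}\label{pointed}

In this section we fix notation and examine how the terms of a Laurent
expansion behave under one mutation. We write $[a]_+=\max(a,0)$ and
$[n]=\{1,\dots,n\}$, and $e_1,\dots,e_n$ for the standard basis of $\Z^n$.

Let $\TT$ be the $n$-regular tree, with the edges at each vertex labelled by
$[n]$. Let $m\geq n$. A \emph{pattern} assigns to each vertex $t$ an
$m\times n$ integer matrix $\widetilde B_t=(b_{ij;t})$, whose upper $n\times n$
part $B_t$ is sign-skew-symmetric, and free generators $x_{1;t},\dots,x_{m;t}$
of a fixed field of rational functions over $\mathbb Q$. We put
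$$\hy_{j;t}=\prod_{i=1}^m x_{i;t}^{b_{ij;t}}\qquad (j\in[n]).$$
If $t$ and $t'$ are joined by an edge labelled $k$, and $b_{ij}=b_{ij;t}$, we
require that
$$b_{ij;t'}=\begin{cases}-b_{ij}&\text{if $i=k$ or $j=k$,}\\
b_{ij}+[-\ep b_{ik}]_+b_{kj}+b_{ik}[\ep b_{kj}]_+&\text{otherwise,}\end{cases}$$
that $x_{i;t'}=x_{i;t}$ for $i\neq k$, and that
\begin{equation}\label{xmut}
x_{k;t'}=x_{k;t}^{-1}\,(1+\hy_{k;t}^{\,\ep})\prod_{i=1}^m x_{i;t}^{[-\ep b_{ik}]_+}.
\end{equation}
Here $\ep=\pm1$, and the formulas do not depend on its choice. Substitution
gives
\begin{equation}\label{ymut}
\hy_{k;t'}=\hy_{k;t}^{-1},\qquad
\hy_{j;t'}=\hy_{j;t}\,\hy_{k;t}^{[\ep b_{kj}]_+}(1+\hy_{k;t}^{\,\ep})^{-b_{kj}}
\quad(j\neq k).
\end{equation}
The \emph{cluster} at $t$ is $\{x_{1;t},\dots,x_{n;t}\}$, and its elements are
\emph{cluster variables}. The remaining variables are \emph{frozen}. Two
cluster variables form an \emph{exchange pair} if they are $x_{k;t}$ and
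$x_{k;t'}$ for some edge as above.

Let $L_s=\Z[x_{1;s}^{\pm1},\dots,x_{m;s}^{\pm1}]$. We shall use the
\emph{Laurent phenomenon}~\cite[Theorem 3.1]{fz1}: in any pattern, every
cluster variable lies in $L_s$ for every vertex $s$.

All our patterns are assumed to have \emph{full rank}, that is, the columns of
$\widetilde B_t$ are linearly independent. Equivalently, the $\hy_{j;t}$ are
algebraically independent. By~\eqref{ymut}, this holds at all vertices if it
holds at one. Every totally sign-skew-symmetric matrix occurs as some $B_t$ in
such a pattern, since we may place an identity matrix below it. Other
coefficients are treated in Proposition~\ref{coefficients}.

Following the terminology of~\cite{q1}, we call $u$ \emph{$s$-pointed} if
$$u=\mu\,F(\hy_{1;s},\dots,\hy_{n;s}),$$
where $\mu$ is a Laurent monomial at $s$ (with coefficient $1$) and $F$ is a
quotient of two elements of $\Z[y_1,\dots,y_n]$ with constant term $1$. By full
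rank, the rule $\mu\leq\mu\hy_s^a$ for $a\in\N^n$ defines a partial order on the
Laurent monomials at $s$, and it follows that $\mu$ and $F$ are unique. We call
$\mu$ the \emph{leading monomial} of $u$ at $s$. We write $F=F^s_u$, and
$g^s(u)\in\Z^n$ for the vector of exponents of $x_{1;s},\dots,x_{n;s}$ in $\mu$.
The $s$-pointed elements form a group, on which $\mu$ and $F$ are
multiplicative.

\begin{lem}\label{polynomial}
If $u\in L_s$ is $s$-pointed, then $F^s_u$ is a polynomial.
\end{lem}

\begin{proof}
Grade $L_s$ by the quotient of $\Z^m$ by the columns of $\widetilde B_s$. The
part of degree $0$ is $\Z[\hy_s^{\pm1}]$. The element $F^s_u(\hy_s)$ of $L_s$
is a quotient of two elements of degree $0$, so it has degree $0$. Thus $F^s_u$
is both a Laurent polynomial and a power series.
\end{proof}

Let $[n]=I\sqcup J$. Two vertices are \emph{$I$-connected} if all labels on the
path between them lie in $I$. For an $s$-pointed $u\in L_s$ we write
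$u=\sum_{a\in\N^J}u_a$, where $u_a$ collects the terms in which the variables
$y_l$, $l\in J$, occur in $F^s_u$ with exponent vector $a$. We call the $u_a$
the \emph{$J$-components} of $u$ at $s$, and $u_0$ the \emph{lowest} one.

\begin{lem}\label{components}
Let $s$ and $s'$ be joined by an edge labelled $j\in I$, and let
$u\in L_s\cap L_{s'}$ be $s$-pointed. Then each $u_a$ lies in $L_{s'}$. If $u$
is also $s'$-pointed, then its $J$-components at $s'$ are the same $u_a$, with
the same indices.
\end{lem}

\begin{proof}
Grade $L_s$ by the quotient of $\Z^m$ by the columns of $\widetilde B_s$ with
index in $I$. Since $\hy_{j;s}$ has degree $0$, the grading extends to
$L_s[(1+\hy_{j;s})^{-1}]$. By~\eqref{xmut}, $L_{s'}$ is a graded subring of this
ring. By~\eqref{ymut}, $\hy_{l;s}$ and $\hy_{l;s'}$ have the same degree
$\delta_l$. We have $\delta_l=0$ for $l\in I$, and the $\delta_l$ with $l\in J$
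are linearly independent by full rank. So the $u_a$ are the homogeneous
components of $u$, and hence lie in $L_{s'}$. Their degrees are
$\deg u_0+\sum a_l\delta_l$, and $u_0\neq0$. This determines the indices from
the degrees alone, and the same description applies at $s'$.
\end{proof}

For a polynomial $F$, let $F|_j\in\Z[y]$ be obtained by putting $y_j=y$ and
$y_l=0$ for $l\neq j$.

\begin{lem}\label{axis}
Let $s$ and $s'$ be joined by an edge labelled $j$. Let $u\in L_s\cap L_{s'}$
be $s$-pointed, with leading monomial $\prod_{i=1}^m x_{i;s}^{g_i}$.
\begin{itemize}
\item[(a)] The polynomial $F^s_u|_j$ is divisible by $(1+y)^{[-g_j]_+}$.
\item[(b)] Suppose that $F^s_u|_j=(1+y)^{[-g_j]_+}$ and that $u$ is
$s'$-pointed. Choose $\eta=\pm1$ with $\eta g_j\geq0$. Then the leading monomial
of $u$ at $s'$ has exponents
$$g_j'=-g_j,\qquad g_i'=g_i+[\eta b_{ij;s}]_+\,g_j\quad(i\neq j).$$
\end{itemize}
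\end{lem}

\begin{proof}
Take $I=\{j\}$, and let $\mu$ be the leading monomial. Then
$u_0=\mu\,F^s_u|_j(\hy_{j;s})$, and $u_0\in L_{s'}$ by Lemma~\ref{components}.

(a) By~\eqref{xmut}, $\mu$ is the product of $(1+\hy_{j;s})^{g_j}$ and a Laurent
monomial at $s'$. So the rational function $(1+y)^{g_j}F^s_u|_j$, evaluated at
$\hy_{j;s}$, lies in $L_{s'}$. Now $\hy_{j;s}$ is a non-constant Laurent
monomial at $s'$, so it takes the value $-1$ at some point of the complex torus
of $L_{s'}$. Hence this rational function has no pole at $y=-1$.

(b) Let $\mu'=\prod x_{i;s'}^{g_i'}$. Applying~\eqref{xmut} with $\ep=-\eta$, we
find that $u_0=\mu'(1+\hy_{j;s'})^{g_j}$ if $\eta=1$, and $u_0=\mu'$ if
$\eta=-1$. By Lemma~\ref{components}, $u$ and $u_0$ have the same leading
monomial at $s'$.
\end{proof}

A rational function is \emph{subtraction-free} if it is a quotient of non-zero
polynomials with non-negative integer coefficients. Such a function can be
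evaluated in any semifield, and evaluation is compatible with substitution. Let
$F$ be a subtraction-free polynomial with constant term $1$, and let $F[w]$ be
its value at $w\in\mathbb R^n$ in the semifield $(\mathbb R,\max,+)$. The Newton
polytope of a product is the sum of those of the factors, so
\begin{equation}\label{tropical}
F[w]=\max\{\langle a,w\rangle \mid y^a \text{ occurs in } F\}\geq0 .
\end{equation}

\section{Sign-coherence}\label{signs}

In this section we show that cluster variables are pointed at every vertex. The
induction involves four patterns at once.

The \emph{opposite} of a pattern has matrices $-\widetilde B_t$. It has the same
cluster variables, and its $\hy$-variables are the inverses of the original
ones. A \emph{dual} of a pattern is a pattern whose matrices have upper parts
$-B_t^T$. Duals exist, because mutation commutes with $B\mapsto-B^T$. We fix a
pattern and a dual, and consider these together with their opposites, which are
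again dual to each other. For any one of the four patterns, we mark the data of
its dual by ${}^\vee$ and the data of its opposite by a bar.

\begin{thm}\label{coherence}
The following hold for all vertices $s$ and $t$, in each of the four patterns.
\begin{itemize}
\item[(a)] Each $x_{i;t}$ is $s$-pointed, and the leading monomial of
$\hy_{i;t}$ at $s$ is $\hy_s^{c_i}$ for some $c_i\in\Z^n$.
\end{itemize}
Let $G(s,t)$ and $C(s,t)$ be the $n\times n$ matrices with columns
$g^s(x_{i;t})$ and $c_i$.
\begin{itemize}
\item[(b)] $G^\vee(s,t)^T\,C(s,t)=\Id$.
\item[(c)] For each $j$, the $j$th rows of $G(s,t)$ and $G^\vee(s,t)$ are both
non-negative or both non-positive.
\item[(d)] For $u=x_{i;t}$ and all $j$, we have
$F^s_u|_j=(1+y)^{[-g^s(u)_j]_+}$.
\item[(e)] $\overline G(t,s)\,G(s,t)=\Id$.
\end{itemize}
\end{thm}

By (b), all these matrices are invertible over $\Z$. In particular each row
in (c) is non-zero, and so has a well-defined sign.

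For the next two lemmas, assume that the theorem holds for the pairs $(s,t)$ and
$(t,s)$ in all four patterns. Let $t'$ be joined to $t$ by an edge labelled $k$.
Write $b_{ij}=b_{ij;t}$ and $F_i=F^s_{x_{i;t}}$, and let $c$ and $c^\vee$ be the
$k$th columns of $C(s,t)$ and $C^\vee(s,t)$. We denote by $E_{k,\ep}(B_t)$ the
matrix obtained from $\Id$ by replacing column $k$ by the vector with entry $-1$
in position $k$ and $[-\ep b_{ik}]_+$ in each position $i\neq k$. Its square is
$\Id$.

\begin{lem}\label{recursion}
Let $\ep$ be the sign of the $k$th row of $\overline G(t,s)$. Then
$\gamma=\ep c$ and $\gamma^\vee=\ep c^\vee$ are non-negative. Parts
{\rm(a)} and {\rm(b)} hold for $(s,t')$, and we have
\begin{gather}
G(s,t')=G(s,t)\,E_{k,\ep}(B_t),\qquad
C(s,t')=C(s,t)\,E_{k,\ep}(-B_t^T)^T,\label{GC}\\
F_kF_k'=\prod_{i=1}^nF_i^{[-\ep b_{ik}]_+}
+y^\gamma\prod_{i=1}^nF_i^{[\ep b_{ik}]_+},\label{Frec}
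\end{gather}
where $F_k'=F^s_{x_{k;t'}}$ is a polynomial.
\end{lem}

\begin{proof}
By (b) and (e), we have $C^\vee(s,t)=\overline G(t,s)^T$ and
$C(s,t)=\overline G{}^\vee(t,s)^T$. So the first claim is (c) for the opposite
pattern and the pair $(t,s)$. Next,
$$1+\hy_{k;t}^{\,\ep}=1+\hy_s^\gamma\prod_{i=1}^nF_i(\hy_s)^{\ep b_{ik}}.$$
As $\gamma$ is non-negative and non-zero, this is $s$-pointed with leading
monomial $1$. Now~\eqref{xmut} and~\eqref{ymut} give (a), \eqref{GC}
and~\eqref{Frec}. The same sign $\ep$ serves for the dual pattern, so
$G^\vee(s,t')=G^\vee(s,t)E_{k,\ep}(-B_t^T)$, and (b) follows. Finally, $F_k'$ is
a polynomial by the Laurent phenomenon and Lemma~\ref{polynomial}.
\end{proof}

\begin{lem}\label{step}
Parts {\rm(c)} and {\rm(d)} hold for $(s,t')$. Moreover, $\gamma=e_j$ if and
only if $\gamma^\vee=e_j$. In that case the $j$th rows of $G(s,t)$ and
$G(s,t')$ are $\ep e_k^T$ and $-\ep e_k^T$ respectively.
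\end{lem}

\begin{proof}
Fix $j$, and let $\rho$ and $\rho'$ be the $j$th rows of $G(s,t)$ and $G(s,t')$.
By~\eqref{GC} they agree outside position $k$, and
$$\rho_k'=-\rho_k+\sum_{i=1}^n[-\ep b_{ik}]_+\rho_i .$$
Put $f_i=F_i|_j=(1+y)^{[-\rho_i]_+}$ and $f_k'=F_k'|_j$.

Suppose first that $\gamma\neq e_j$. Being a column of an invertible integer
matrix up to sign, $\gamma$ is then not a multiple of $e_j$. So~\eqref{Frec}
restricts to
$$f_kf_k'=\prod_{i=1}^nf_i^{[-\ep b_{ik}]_+}.$$
If $\rho\leq0$, this says that $f_k'=(1+y)^{-\rho_k'}$. Since $f_k'$ is a
polynomial, we get $\rho_k'\leq0$. If $\rho\geq0$, it says that $f_k'=1$, and
then $\rho_k'\geq0$ by the Laurent phenomenon and Lemma~\ref{axis}(a). In both
cases $\rho'$ has the same sign as $\rho$, and $f_k'=(1+y)^{[-\rho_k']_+}$.

Suppose next that $\gamma^\vee=e_j$. From $C^\vee(s,t)^TG(s,t)=\Id$ we obtain
$\rho=\ep e_k^T$, and hence $\rho'=-\ep e_k^T$. So the row changes sign, and the
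previous paragraph shows that $\gamma=e_j$. By symmetry, $\gamma=e_j$ also
implies $\gamma^\vee=e_j$. In this case $f_i=1$ for $i\neq k$,
and~\eqref{Frec} restricts to $f_kf_k'=1+y$. As $f_k=(1+y)^{[-\ep]_+}$, we get
$f_k'=(1+y)^{[\ep]_+}=(1+y)^{[-\rho_k']_+}$.

This proves (d). We have also seen that the $j$th rows of $G$ and $G^\vee$
either both keep their sign or both change it, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coherence}]
We use induction on the distance between $s$ and $t$, the case $s=t$ being
clear. Assume the theorem for distances at most $N$. The two lemmas give
(a)--(d) for distance $N+1$, in all four patterns. For (e) we argue as
in~\cite{nz}.

Let $s$ and $t$ be at distance $N+1$. Let $s'$ be the neighbour of $s$ in the
direction of $t$, joined to $s$ by an edge labelled $j$. Let $\eta$ be the sign
of the $j$th row of $G(s,t)$, and put $E=E_{j,-\eta}(B_s)$. By (d) and
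Lemma~\ref{axis}(b), we have $G(s',t)=E\,G(s,t)$. In particular the $j$th row of
$G(s',t)$ has sign $-\eta$. Apply Lemma~\ref{recursion} to the opposite pattern,
the pair $(t,s')$ and the edge from $s'$ to $s$. The sign in that lemma is then
$-\eta$. Since $-B_{s'}$ and $B_s$ have the same $j$th column, we obtain
$\overline G(t,s)=\overline G(t,s')E$. Therefore
$$\overline G(t,s)\,G(s,t)=\overline G(t,s')\,G(s',t)=\Id.\qedhere$$
\end{proof}

Lemmas~\ref{recursion} and~\ref{step} now apply to every vertex $s$ and every
edge. The recursions~\eqref{GC} and~\eqref{Frec} show that $G(s,t)$, $C(s,t)$
and the polynomials $F^s_{x_{i;t}}$ depend only on the matrices $B_t$, and that
these polynomials are subtraction-free. They are the usual recursions for the
$g$-vectors, $c$-vectors and $F$-polynomials of~\cite{fz4}; see~\cite{nz}.

\section{Complements of almost complete clusters}\label{complements}

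In this section we study the clusters containing a given set of variables, and
show that the compatibility degree is well defined. We begin with the separation
formula of~\cite{fz4}, recalling why it needs no symmetriser.

Let $(\PP,\oplus,\cdot)$ be a semifield, and consider a cluster algebra with
exchange matrices $B_t$ and coefficients $p_{j;t}\in\PP$. Thus the $p_{j;t}$
obey the rule~\eqref{ymut} in $\PP$, and the cluster variables $X_{i;t}$ obey
$$X_{k;t'}=X_{k;t}^{-1}\,\frac{1+Y_{k;t}^{\ep}}{1\oplus p_{k;t}^{\ep}}
\prod_{i=1}^nX_{i;t}^{[-\ep b_{ik;t}]_+},
\qquad\text{where}\quad Y_{j;t}=p_{j;t}\prod_{i=1}^nX_{i;t}^{b_{ij;t}}.$$
A pattern is the special case where $\PP$ is the tropical semifield on the
frozen variables. The $Y_{j;t}$ also obey~\eqref{ymut}. In the notation of
Lemma~\ref{recursion}, we have $1+\hy_{k;t}^{\,\ep}=R(\hy_s)$ with
$R=F_kF_k'\prod_iF_i^{-[-\ep b_{ik}]_+}$. This is an identity of
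subtraction-free functions of the independent variables $\hy_{j;s}$, so it holds
also for the $p_{j;t}$ and for the $Y_{j;t}$. Induction along the path from $s$
to $t$ now gives
\begin{equation}\label{separation}
X_{i;t}=X_s^{g}\,\frac{F(Y_s)}{F|_{\PP}(p_s)},
\qquad g=g^s(x_{i;t}),\quad F=F^s_{x_{i;t}}.
\end{equation}

We return to our pattern. A \emph{cluster monomial at $t$} is a product
$u=\prod_{i=1}^mx_{i;t}^{a_i}$ with $a_i\in\Z$, and $a_i\geq0$ for $i\leq n$. The
\emph{variables of $u$} are the $x_{i;t}$ with $i\leq n$ and $a_i>0$. By
Theorem~\ref{coherence}(c) and (d), for all $s$ and $j$ we have
\begin{equation}\label{axisformula}
F^s_u|_j=(1+y)^{[-g^s(u)_j]_+}.
\end{equation}

\begin{lem}\label{independent}
A cluster monomial is determined by its leading monomial at any one vertex.
The cluster monomials are linearly independent over $\Z$.
\end{lem}

\begin{proof}
Let $u$ and $v$ be cluster monomials at $r$ and $t$ respectively, with the same
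leading monomial at some vertex. By~\eqref{axisformula} and Lemma~\ref{axis}(b),
they have the same leading monomial at every vertex. Hence $v=uF(\hy_r)$ and
$u=vF'(\hy_t)$, where $F=F^r_v$ and $F'=F^t_u$. So $F(\hy_r)F'(\hy_t)=1$. The
$\hy_{j;t}$ are subtraction-free functions of the $\hy_{j;r}$. Evaluating in
$(\mathbb R,\max,+)$ at $w=(1,\dots,1)$, we get $F[w]+F'[w']=0$ for some $w'$.
By~\eqref{tropical}, $F$ has degree $0$. So $F=1$ and $u=v$.

In a non-trivial linear relation between distinct cluster monomials, choose one
whose leading monomial at a fixed vertex is minimal. This leading monomial
occurs in none of the others, a contradiction.
\end{proof}

\begin{lem}\label{initial}
For a cluster monomial $u$ and a vertex $s$, the following are equivalent:
{\rm(i)} $g^s(u)\geq0$; {\rm(ii)} $F^s_u=1$; {\rm(iii)} the variables of $u$
belong to the cluster at $s$.
\end{lem}

\begin{proof}
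If (i) holds, the leading monomial of $u$ is a cluster monomial at $s$, and so
equals $u$ by Lemma~\ref{independent}. Thus (i) implies (ii). The converse
follows from~\eqref{axisformula}, and clearly (iii) implies (ii).

Assume (ii), and let $z=x_{l;t}$ be a variable of $u$. Then $F^s_z=1$, so
$g=g^s(z)\geq0$, and $z$ equals $\prod_{i\leq n}x_{i;s}^{g_i}$ up to a frozen
monomial. Expanding at $t$, we see that $F^t_{x_{i;s}}=1$ whenever $g_i>0$. For
these $i$, the vector $g^t(x_{i;s})$ is non-negative and non-zero. Since
$\sum_ig_i\,g^t(x_{i;s})=e_l$, we must have $g=e_i$ for some $i$. Then
$z=x_{i;s}$ by~\eqref{separation}.
\end{proof}

In particular, the set of variables of a cluster monomial does not depend on the
vertex used to write it.

\begin{prop}\label{coefficients}
For any choice of coefficients, $X_{l;t}=X_{i;s}$ if and only if
$x_{l;t}=x_{i;s}$.
\end{prop}

\begin{proof}
Let $g=g^s(x_{l;t})$ and $F=F^s_{x_{l;t}}$. If $x_{l;t}=x_{i;s}$, then $g=e_i$
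and $F=1$, and we apply~\eqref{separation}. Conversely, let $X_{l;t}=X_{i;s}$.
Sending all elements of $\PP$ to $1$ in~\eqref{separation} gives
$F(X_s^{b_1},\dots,X_s^{b_n})=X_s^{e_i-g}$, where the $b_j$ are the columns of
$B_s$. By~\eqref{tropical}, $\langle e_i-g,w\rangle=F[B_s^Tw]\geq0$ for all $w$.
So $g=e_i$. Then $F=1$ by Lemma~\ref{initial}, and $x_{l;t}=x_{i;s}$
by~\eqref{separation}.
\end{proof}

Thus clusters and exchange pairs do not depend on the coefficients. The next
result is the form of Bongartz completion that we need; compare~\cite{cl,q2,pan}.

\begin{prop}\label{bongartz}
Let $[n]=I\sqcup J$, and let $s$ and $t$ be vertices. There is a vertex $s'$,
$I$-connected to $s$, such that the lowest $J$-component at $s'$ of each
$x_{i;t}$ is a Laurent monomial at $s'$. For any such $s'$, the rows of
$G(s',t)$ with index in $I$ are non-negative.
\end{prop}

\begin{proof}
The condition on $s'$ says that each $F^{s'}_{x_{i;t}}$ becomes $1$ when we put
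$y_l=0$ for $l\in J$. So the last claim follows from Theorem~\ref{coherence}(d).

For $t=s$ we take $s'=s$. Suppose that $s'$ has been found for $t$, and let $t'$
be joined to $t$ by an edge labelled $k$. We use the notation of
Lemma~\ref{recursion} for the pair $(s',t)$. If $\gamma_l\neq0$ for some
$l\in J$, then~\eqref{Frec} shows that $s'$ also serves for $t'$.

Otherwise $\gamma$ is supported in $I$. The rows of $G^\vee(s',t)$ with index in
$I$ are non-negative by Theorem~\ref{coherence}(c), and
$\gamma^TG^\vee(s',t)=\ep e_k^T$ by Theorem~\ref{coherence}(b). Hence $\ep=1$,
and each row with index in the support of $\gamma$ is a multiple of $e_k^T$. An
invertible matrix has at most one such row, so $\gamma=e_j$ for some $j\in I$.
By Lemma~\ref{step}, the $j$th row of $G(s',t')$ is $-e_k^T$.

For $i\neq k$, the lowest component of $x_{i;t'}$ is therefore a Laurent
monomial at $s'$ not involving $x_{j;s'}$. By~\eqref{Frec}, that of $x_{k;t'}$
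is $\mu(1+\hy_{j;s'})$, where $x_{j;s'}$ has exponent $-1$ in $\mu$.
By~\eqref{xmut}, all of these are Laurent monomials at the vertex $s''$ joined
to $s'$ by the edge labelled $j$. By Lemma~\ref{components}, they are also the
lowest components at $s''$. So $s''$ serves for $t'$.
\end{proof}

\begin{lem}\label{connected}
Let $[n]=I\sqcup J$, and suppose that the cluster at $t$ contains $x_{l;s}$ for
all $l\in J$. Then there are a vertex $s'$, $I$-connected to $s$, and a
permutation $\sigma$ of $[n]$, such that $x_{i;t}=x_{\sigma(i);s'}$ and
$\hy_{i;t}=\hy_{\sigma(i);s'}$ for all $i\in[n]$.
\end{lem}

\begin{proof}
Take $s'$ as in Proposition~\ref{bongartz}. For $l\in J$, the vector $e_l$ is a
column of $G(s',t)$, so row $l$ is non-negative by Theorem~\ref{coherence}(c).
Thus all rows are non-negative. By Lemma~\ref{initial}, we have
$x_{i;t}=x_{\sigma(i);s'}$ for a permutation $\sigma$. Then $C^\vee(s',t)$ has
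columns $e_{\sigma(i)}$ by Theorem~\ref{coherence}(b), and so has $C(s',t)$ by
Lemma~\ref{step}. As all the polynomials $F^{s'}_{x_{i;t}}$ are $1$, it follows
that $\hy_{i;t}=\hy_{\sigma(i);s'}$.
\end{proof}

Taking $I=\{k\}$ gives the counterpart of~\cite[5.1]{bmrrt} and~\cite{iy};
see~\cite{gsv} for the skew-symmetrisable case.

\begin{cor}\label{two}
A set of $n-1$ elements of a cluster lies in exactly two clusters. The two
variables completing it form an exchange pair.
\end{cor}

\begin{proof}
Let the set be $\{x_{l;s}\mid l\neq k\}$. Only two vertices are
$\{k\}$-connected to $s$, namely $s$ and a neighbour $s'$. Their clusters
differ, since $F^s_{x_{k;s'}}=1+y_k$.
\end{proof}

For a cluster variable $x=x_{k;s}$ and a cluster monomial $u$, we define
$$\cd{x}{u}=\deg_{y_k}F^s_u.$$
By Lemma~\ref{components}, this number is unchanged by mutations of $s$ in
directions other than $k$. By Lemma~\ref{connected} with $J=\{k\}$, it therefore
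depends only on $x$ and $u$. It is additive over the factors of $u$. We call two
cluster variables \emph{compatible} if they belong to a common cluster.

\begin{prop}\label{compatible}
We have $\cd{x}{u}=0$ if and only if some cluster contains $x$ and all the
variables of $u$. Any finite set of pairwise compatible cluster variables is
contained in a cluster.
\end{prop}

\begin{proof}
If the cluster at $s$ contains $x$ and the variables of $u$, then $F^s_u=1$.
Conversely, let $x=x_{k;s}$ and $\cd{x}{u}=0$. By Proposition~\ref{bongartz}
with $J=\{k\}$, we may choose $s$ so that $F^s_u$ becomes $1$ on putting
$y_k=0$. As it does not involve $y_k$, we have $F^s_u=1$, and
Lemma~\ref{initial} applies.

For the last claim, use induction on the size of the set. Let $x$ be one of its
elements and $u$ the product of the others. Then $u$ is a cluster monomial, and
$\cd{x}{u}=0$ by additivity.
\end{proof}

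\section{Characterisation of exchange pairs}\label{pairs}

We now prove the main theorem. We first construct the two terms of the
prospective exchange relation, using only one of the two compatibility degrees.

\begin{lem}\label{lowest}
Let $x=x_{k;r}$, let $x'$ be a cluster variable with $\cd{x}{x'}=1$, and let
$x'=x_0'+x_1'$ be the decomposition into $\{k\}$-components at $r$. There is a
vertex $s$, $([n]\setminus\{k\})$-connected to $r$, such that $xx_0'$ is a
cluster monomial at $s$ and
$$F^s_{x'}=1+y_kP,$$
where $P$ has constant term $1$ and does not involve $y_k$.
\end{lem}

\begin{proof}
Choose $s$ by Proposition~\ref{bongartz}, with $J=\{k\}$. By
Lemma~\ref{components}, the components of $x'$ at $s$ are still $x_0'$ and
$x_1'$. So $x_0'$ is the leading monomial of $x'$ at $s$, and $F^s_{x'}=1+y_kP$
with $P\neq0$ not involving $y_k$. Let $g=g^s(x')$. We have $g_i\geq0$ for
$i\neq k$. As $F^s_{x'}\neq1$, Lemma~\ref{initial} gives $g_k<0$.
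By~\eqref{axisformula},
$$(1+y)^{-g_k}=1+yP(0).$$
So $g_k=-1$ and $P(0)=1$. Hence the exponents of the cluster variables in
$xx_0'$ are non-negative.
\end{proof}

\begin{prop}\label{twoterms}
Let $x$ and $x'$ be cluster variables with $\cd{x}{x'}=1$. Then
$$xx'=U+V$$
for cluster monomials $U$ and $V$ with the following properties.
\begin{itemize}
\item[(a)] $\cd{x}{U}=0=\cd{x}{V}$.
\item[(b)] If a variable of $U$ is compatible with $x'$, then it is compatible
with every variable of $V$.
\end{itemize}
\end{prop}

\begin{proof}
Keep the notation of Lemma~\ref{lowest}, and put $U=xx_0'$ and $V=xx_1'$. Then
$U$ is a cluster monomial at the vertex $s$, whose cluster contains $x$.

Consider the opposite pattern. It has the same cluster monomials, and the
grading in the proof of Lemma~\ref{components} is the same, except that
$\delta_k$ is replaced by $-\delta_k$. By Theorem~\ref{coherence}, $x'$ is
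pointed for this pattern too. Its components are again $x_0'$ and $x_1'$, in the
reverse order. So the compatibility degree is again $1$, and the lowest
component is $x_1'$. Lemma~\ref{lowest} for the opposite pattern shows that $V$
is a cluster monomial at a vertex whose cluster contains $x$. This proves (a).

We have $V=U\,\hy_{k;s}\,P(\hy_s)$, and $P$ has constant term $1$. Hence
$F^s_V=P$. A variable $z$ of $U$ is of the form $x_{l;s}$. If it is compatible
with $x'$, then $y_l$ does not occur in $F^s_{x'}=1+y_kP$. So it does not occur
in $P$, that is, $\cd{z}{V}=0$. Now (b) follows from
Proposition~\ref{compatible}.
\end{proof}

The second compatibility degree enters in the next step.

\begin{lem}\label{common}
If $\cd{x}{x'}=1=\cd{x'}{x}$, then some cluster contains all the variables of
$U$ and $V$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{twoterms} with $x$ and $x'$ interchanged. We get
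$xx'=U'+V'$, for cluster monomials with $\cd{x'}{U'}=0=\cd{x'}{V'}$. By
Lemma~\ref{independent}, $U$ is equal to $U'$ or $V'$. So every variable of $U$
is compatible with $x'$, and hence, by Proposition~\ref{twoterms}(b), with every
variable of $V$. The variables of $U$ and $V$ are therefore pairwise compatible,
and Proposition~\ref{compatible} applies.
\end{proof}

\begin{lem}\label{binomial}
Let $x$ and $x'$ be cluster variables such that $xx'$ is a sum of two cluster
monomials at the same vertex $r$. Then there is an edge labelled $j$, from $r$
to a vertex $r'$, with $\{x,x'\}=\{x_{j;r},x_{j;r'}\}$.
\end{lem}

\begin{proof}
The polynomial $F=F^r_xF^r_{x'}$ has at most two terms, and $F\neq1$. By
Lemma~\ref{initial} we may assume, interchanging $x$ and $x'$ if necessary, that
$g^r(x')_j<0$ for some $j$. By~\eqref{axisformula}, $F|_j=(1+y)^h$ with
$$h=[-g^r(x)_j]_+-g^r(x')_j\geq1.$$
Counting terms gives $h=1$ and $F=1+y_j$. It follows that $g^r(x')_j=-1$, that
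$F^r_{x'}=1+y_j$, and that $F^r_x=1$.

Let $r'$ be joined to $r$ by the edge labelled $j$. By~\eqref{xmut}, $x'$ is a
Laurent monomial at $r'$. By Lemma~\ref{initial}, $x'$ belongs to the cluster at
$r'$ but not to that at $r$, so $x'=x_{j;r'}$. By the same lemma, $x$ belongs to
the cluster at $r$. Since $x_{j;r}$ does not occur in the denominator of $xx'$,
we have $x=x_{j;r}$.
\end{proof}

Putting these results together, we obtain the main theorem.

\begin{thm}\label{main}
Let $x$ and $x'$ be cluster variables of a totally sign-skew-symmetric cluster
algebra, with coefficients in any semifield. The following are equivalent.
\begin{itemize}
\item[(a)] $x$ and $x'$ form an exchange pair.
\item[(b)] $\cd{x}{x'}=1=\cd{x'}{x}$.
\end{itemize}
For a pattern of full rank, they are also equivalent to:
\begin{itemize}
\item[(c)] $xx'=U+V$, where $U$ and $V$ are cluster monomials at a common
vertex.
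\end{itemize}
In that case the pair $\{U,V\}$ is unique. A cluster contains all the variables
of $U$ and $V$ if and only if it contains one of $x$ and $x'$ and mutation at
this variable produces the other.
\end{thm}

\begin{proof}
The $F$-polynomials depend only on the matrices $B_t$. So by
Proposition~\ref{coefficients}, neither (a) nor (b) depends on the coefficients,
and we may work in a pattern of full rank. If $x=x_{k;t}$ and $x'=x_{k;t'}$ for
an edge labelled $k$, then $F^t_{x'}=1+y_k=F^{t'}_x$. Thus (a) implies (b). By
Proposition~\ref{twoterms} and Lemma~\ref{common}, (b) implies (c). By
Lemma~\ref{binomial}, (c) implies (a).

The pair $\{U,V\}$ is unique by Lemma~\ref{independent}. Hence $xx'=U+V$ is the
exchange relation at every edge exchanging $x$ and $x'$, and the clusters at
both ends contain the variables of $U$ and $V$. The converse is
Lemma~\ref{binomial}.
\end{proof}

The following example shows that conditions (b) and (c) cannot be weakened in
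the obvious ways.

\subsection*{Example}
Let $m=n=2$, with initial matrix
$\left(\begin{smallmatrix}0&-1\\ d&0\end{smallmatrix}\right)$. The cluster
variables $x_i$, $i\in\Z$, satisfy $x_{i-1}x_{i+1}=x_i+1$ for odd $i$ and
$x_{i-1}x_{i+1}=x_i^d+1$ for even $i$. At the cluster $\{x_1,x_2\}$ we have
$\hy_1=x_2^d$ and $\hy_2=x_1^{-1}$. Compatibility degrees are unchanged by the
shift $i\mapsto i+2$.

For $d=2$ (type $B_2$) the sequence has period $6$. The $F$-polynomials of $x_4$
and $x_5$ are $1+y_2+y_1y_2$ and $(1+y_2)^2+y_1y_2^2$. So $\cd{x_1}{x_4}=1$,
while $\cd{x_4}{x_1}=\cd{x_2}{x_5}=2$. Proposition~\ref{twoterms} gives the
relation $x_1x_4=x_0+x_2$, but $x_0$ and $x_2$ are not compatible, and $x_1$ and
$x_4$ do not form an exchange pair.

For $d=3$ (type $G_2$) the sequence has period $8$, and $x_0x_4=x_2+x_6$. The
$F$-polynomial of $x_6$ is $(1+y_2)^2+y_1y_2^2$, so
$\cd{x_0}{x_4}=\cd{x_4}{x_0}=2$. Thus a product of two cluster variables can be
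a sum of two cluster monomials although neither compatibility degree is $1$.

\section{Interpretation in cluster categories}\label{categories}

In this section we translate Theorem~\ref{main} into a statement about
$\Ext^1$. Let $Q$ be a finite quiver without loops or $2$-cycles, let $W$ be a
non-degenerate potential on $Q$ over $\mathbb C$, and let $\C$ be the associated
generalised cluster category~\cite{am,pl}. We do not assume that the Jacobian
algebra is finite dimensional. Iterated mutation of the canonical object
attaches a rigid object $T_t=\coprod_iT_{i;t}$ to each vertex $t$ of $\TT$. We
call the $T_t$ \emph{reachable tilting objects}, and their direct summands
\emph{reachable}.

We use the following results of~\cite{pl} and~\cite[Corollary 3.5]{cklp}. The
rule $T_{i;t}\mapsto x_{i;t}$ is a bijection $M\mapsto x_M$ from the isomorphism
classes of reachable indecomposable objects to the cluster variables of $Q$. For
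reachable $M$ and $M^*$, the spaces $\Ext^1_{\C}(M,M^*)$ and
$\Ext^1_{\C}(M^*,M)$ have the same finite dimension. Finally, for $M$ reachable
and indecomposable,
$$F^s_{x_M}=\sum_{a\in\N^n}\chi\bigl(\Gr_a(\Ext^1_{\C}(T_s,M))\bigr)\,y^a,$$
where $\chi$ is the Euler characteristic and $\Gr_a$ is the variety of
$\End_{\C}(T_s)$-submodules with dimension vector $a$.

\begin{cor}\label{categorical}
Let $M$ and $M^*$ be reachable indecomposable objects of $\C$. There is an
object $\overline T$ such that $\overline T\coprod M$ and
$\overline T\coprod M^*$ are non-isomorphic reachable tilting objects if and
only if $\dim\Ext^1_{\C}(M,M^*)=1$. In that case, the middle terms of the
non-split triangles
$$M^*\to B\to M\to M^*[1]\qquad\text{and}\qquad M\to B'\to M^*\to M[1]$$
lie in $\operatorname{add}\overline T$, and in particular are reachable.
\end{cor}

\begin{proof}
In the formula for the $F$-polynomial, the whole module contributes a term with
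coefficient $1$ which is divisible by all the other monomials. Hence
$$\cd{x_M}{x_{M^*}}=\dim\Ext^1_{\C}(M,M^*)=\cd{x_{M^*}}{x_M}.$$
The first claim now follows from Theorem~\ref{main} and Corollary~\ref{two}. As
the extension spaces are one-dimensional, the two triangles are isomorphic to
the exchange triangles of the mutation, whose middle terms lie in
$\operatorname{add}\overline T$.
\end{proof}

If $Q$ is acyclic, every exceptional indecomposable object is
reachable~\cite[3.2, 3.5]{bmrrt}, and we recover~\cite[7.5]{bmrrt} for path
algebras over $\mathbb C$. For a general quiver there may be rigid objects which
are not reachable, and we make no assertion about them.

\end{document}
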